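\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\dem{\noindent{\sl Proof.} }
\def\qed{\hfill$\square$\medskip}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\bmu{\boldsymbol{\mu}}
\def\Ub{\overline{U}}
\def\Cb{\overline{C}}
\def\Gal{\mathop{\mathrm{Gal}}\nolimits}
\def\Hom{\mathop{\mathrm{Hom}}\nolimits}

\title{The Whole Index of Circular Units:\\ uniform stabilization along $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Belliard proved an asymptotic formula for the $p$-parts of the groups $U_n/C_n$ of units modulo circular units along the cyclotomic $\Z_p$-extension of a real abelian field. We treat the whole groups, for every $p$. Their orders are given by an exact formula of Iwasawa's type, times integers whose prime factors are very special: a prime $\ell\ne p$ can contribute at the $n$-th layer only if it is congruent to a $p$-adic root of unity modulo $p^{\delta n-O(\log n)}$, where $\delta=1/(1+\varphi(p-1))$. The size of $\ell$ plays no role. This gives uniform versions of the theorems of Washington and Friedman for real fields. In Weber's tower, every prime factor of $h_n/h_{n-1}$ is $\equiv\pm1$ modulo $2^{n/2-O(\log n)}$. The proof is archimedean.
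\end{abstract}

\section{Introduction}

Let $K$ be a real abelian field, let $p$ be a prime ($p=2$ is allowed), and let $K_\infty=\bigcup K_n$ be the cyclotomic $\Z_p$-extension of $K$, with $[K_n:K]=p^n$. The unit class group $B_n=U_n/C_n$ is the quotient of the units of $K_n$ by Sinnott's circular units. The growth of these finite groups raises two questions.
\begin{itemize}
\item[$(i)$] How does the $p$-part of $B_n$ grow?
\item[$(ii)$] For a prime $\ell\neq p$, at which layers can the $\ell$-part grow?
\end{itemize}
Belliard \cite{B} answered $(i)$ for odd $p$. He bounded the kernels and cokernels of descent, and deduced that the $p$-part has order $p^{\lambda n+\mu p^n+O(1)}$, where $\lambda,\mu$ are the invariants of the inverse limit. These descent maps are studied further in \cite{NL}. Through the class group, the results of Iwasawa, Sinnott \cite{S2} and Ferrero--Washington \cite{FW} show that the error term is eventually constant and that $\mu=0$.

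To say anything about the whole index, one needs an answer to $(ii)$ which is uniform in $\ell$. The earlier results are stated for class numbers, which by Sinnott's formula is essentially the same problem. Washington \cite{W1} proved that each $\ell$-part stabilizes, and Friedman \cite{F} extended this to products of $\Z_p$-extensions. Their method reaches real fields by reflection over $K(\bmu_\ell)$, so the layer it provides grows with $\ell$. For $K=\Q$ and $p=2$, the explicit bounds of Fukuda and Komatsu \cite{FK} grow like $\log\ell$.

Let $s=s_p(\ell)$ be the largest integer such that $\ell$ is congruent modulo $p^s$ to a root of unity of $\Z_p$. Horie \cite{H} proved that only finitely many $\ell$ with a given $s$ divide a class number in the tower. For $K=\Q$, the height estimates of Morisawa and Okazaki \cite{MO} give $\log\ell=O(sp^s)$ for these primes. The two approaches together bound the last layer of growth by a function which is \emph{exponential} in $s$. We know of no better bound in terms of $s$ alone.

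The goal of this paper is a bound which is \emph{linear} in $s$. Put $k=\varphi(p-1)$. Theorem \ref{main} states that for $n\geq n_0$
$$[U_n:C_n]=\nu\cdot 2^{[K_n:\Q]}\cdot p^{\lambda n}\cdot q_{n_0+1}\cdots q_n ,$$
where $\nu$ is constant and $q_j$ is an integer prime to $2p$, every prime factor $\ell$ of which satisfies
$$j<(k+1)\,s_p(\ell)+k\log_p s_p(\ell)+c .$$
Here $n_0$ and $c$ depend only on $K$ and $p$. The power of $2$ comes from Sinnott's normalization. As in \cite{B}, neither the Main Conjecture nor the index formula is used. We also do without Leopoldt's conjecture and the Ferrero--Washington theorem. The $p$-part of the formula is known by the route recalled above; what is new is the control of all the other primes.

In \S\ref{applications} we bring in the index formula and return to ideal classes. If $h_n$ is the class number of $\Q(\bmu_{2^{n+2}})^+$, then every odd prime $\ell$ dividing $h_n/h_{n-1}$ satisfies $n<2s+\log_2s+9$, with $s=s_2(\ell)$. For any $K$ and $p$, only $O(\sqrt x)$ primes $\ell\le x$ divide a class number in the tower; Horie had shown that these primes have density zero. Finally, we treat at once all real abelian fields unramified outside a given finite set.

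One expects $\lambda=0$ (Greenberg's conjecture), and $q_n=1$ for large $n$ (a question of Coates). We prove neither, and we do not claim that the coefficient $k+1$ is optimal.

The core of the paper is theorem \ref{sat}. It says that the conjugates of $|1-\zeta|^2$ under a small subgroup of the Galois group are independent modulo $\ell$-th powers of totally positive numbers, for all $\ell$ simultaneously. The reduction to a small subgroup is the trace argument of Washington and Sinnott \cite{W1,S3}; Horie \cite{H} uses a similar reduction for circular units. The conjugates of a totally positive $\ell$-th root are the values of an explicit function on a torus. Once multiplied by an auxiliary polynomial, this function has discrete Fourier coefficients which are integral and mostly small, hence mostly zero. Playing integrality against archimedean regularity is in the spirit of Coleman's characterization of circular units \cite{Co}. The auxiliary polynomial comes from Minkowski's theorem, Fekete points and the classical electrostatic inequality of Onsager.

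The following notation is used throughout.
\begin{itemize}
\item[] $\bmu_m$ is the group of $m$-th roots of unity and $\zeta_m$ is a generator. For $x$ in a cyclotomic field, $|x|^2$ denotes the element $x\bar x$ of that field.
\item[] $W_p$ is the group of roots of unity of $\Z_p$. The ring $\Z[W_p]$ has rank $k_p=\varphi(p-1)$.
\item[] $U_F$ is the unit group of a real abelian field $F$, and $U_F^+$ is the subgroup of totally positive units.
\item[] $C_F$ is Sinnott's group \cite{S2}. It consists of the units in the group generated by $-1$ and the conjugates of the numbers $N_{\Q(\bmu_d)/\Q(\bmu_d)\cap F}(1-\zeta_d)$, $d>1$. One gets the same $C_F$ from the divisors $d$ of the conductor alone \cite{L}.
\item[] $B_F=U_F/C_F$, a finite group \cite{S2}. The subscript $n$ stands for $K_n$.
\item[] $A\{\ell\}=A\otimes\Z_\ell$ for a finitely generated abelian group $A$.
\end{itemize}

\section{Consequences of Minkowski's theorem}

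Let $g\geq3$ and $E=\Q(\bmu_g)$. Fix real numbers $\alpha_z\in[0,1]$ for $z\in\bmu_g$. For an embedding $\iota\colon E\to\C$ put
$$\Phi^\iota(x)=\prod_{\alpha_z\neq0}|1-\iota(z)x|^{2\alpha_z}\qquad(x\in\C).$$
On the unit circle this function can be exponentially large in $g$. Our first key lemma brings it down to polynomial size, in all embeddings at once.

\begin{lem}\label{aux}
There is a nonzero $Q\in\OO_E[x]$ of degree $<g$ such that
$$|Q^\iota(x)|\,\Phi^\iota(x)\le A:=100g^4\qquad\text{for all $\iota$ and all $|x|=1$.}$$
\end{lem}

\dem For each $\iota$ choose points $x_1,\dots,x_g$ of the unit circle which maximize
$$V_\iota=\prod_{i<j}|x_i-x_j|\ \prod_i\Phi^\iota(x_i),$$
taking conjugate points for conjugate embeddings. Then $V_\iota>0$. Let $l_i$ be the Lagrange polynomials of these points. By maximality, $|l_i(x)|\Phi^\iota(x)\le\Phi^\iota(x_i)$ on the circle. So for $\deg Q<g$ we have
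\begin{equation}\label{lagrange}
\sup_{|x|=1}|Q^\iota(x)|\Phi^\iota(x)\le g\max_i|Q^\iota(x_i)|\Phi^\iota(x_i).
\end{equation}

We next bound $\prod_\iota V_\iota$. Let $y_i$ be distinct points of the circle carrying charges $e_i>0$, and let $0<\rho<1$. Then
$$\sum_{i,j}e_ie_j\log|1-\rho y_i\bar y_j|=-\sum_{t\geq1}\frac{\rho^t}{t}\Big|\sum_ie_iy_i^t\Big|^2\le0 .$$
Since $|1-\rho y|\geq\sqrt\rho\,|1-y|$ for $|y|=1$, we get
$$\sum_{i\neq j}e_ie_j\log|y_i-y_j|\le\Big(\sum e_i^2\Big)\log\frac1{1-\rho}+\frac12\Big(\sum e_i\Big)^2\log\frac1\rho .$$
Take $\rho=1-1/g$. Put the charge $1$ at each $x_i$, and the charge $2\alpha_z$ at $\iota(z)^{-1}$ when $\alpha_z\ne0$. As $\sum e_i^2\le5g$ and $\sum e_i\le3g$, this gives
$$2\log V_\iota+4\sum_{z\neq z'}\alpha_z\alpha_{z'}\log|\iota(z-z')|\le5g\log g+9g .$$
Now sum over $\iota$. The second term on the left has a nonnegative sum, because each $z-z'$ is a nonzero algebraic integer. Hence $\prod_\iota V_\iota\le(e^{9/2}g^{5/2})^{g\varphi(g)}$.

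The numbers $Q^\iota(x_i)\Phi^\iota(x_i)$ are $g\varphi(g)$ linear forms, occurring in conjugate pairs, in the $g\varphi(g)$ integer coordinates of $Q$. The absolute value of their determinant is
$$|\mathrm{disc}\,E|^{g/2}\prod_\iota V_\iota\le(e^{9/2}g^3)^{g\varphi(g)},$$
since $|\mathrm{disc}\,E|\le g^{\varphi(g)}$. By Minkowski's theorem on linear forms, some $Q\neq0$ makes all of them at most $e^{9/2}g^3<100g^3$ in absolute value. We conclude by \eqref{lagrange}.
\qed

The only singularities of $Q^\iota\Phi^\iota$ on the circle lie in $\bmu_g$. They can be damped by a power of $1-x^g$.

\begin{lem}\label{smooth}
Let $Q$ be as in lemma \ref{aux}, let $L,J\geq1$ be integers, and put
$$\Psi^\iota(x)=Q^\iota(x)\,\Phi^\iota(x)\,(1-x^g)^L\qquad(|x|=1).$$
There is a complex Laurent polynomial $T^\iota$, with exponents at most $(L+2)g+J$ in absolute value, such that $|\Psi^\iota-T^\iota|\le gA\,(gL/J)^L$ on the circle.
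\end{lem}

\dem We drop $\iota$ from the notation and put $a=\sum\alpha_z\le g$. The function $\log(|Q|\Phi)$ is subharmonic. The maximum principle, inside and outside the circle, gives $|Q(x)|\Phi(x)\le A\max(1,|x|)^{g+2a}$ on $\C$.

The rays through the points of $\bmu_g$ cut $\C^\times$ into $g$ sectors. On the circle we have $|1-zx|^2=-(1-zx)^2/(zx)$. So the restriction of $\Phi$ to each arc extends holomorphically to the corresponding sector, and continuously to its two rays, with modulus $|x|^{-a}\Phi(x)$. The resulting extension of $\Psi$ satisfies
$$|\Psi(x)|\le Ae^{2gy}\,|1-x^g|^L\qquad\text{for }|x|=e^{\pm y},\ y\geq0 .$$
On the rays $x^g=e^{\pm gy}$, so that $|1-x^g|\le gy\,e^{gy}$ there.

Let $|j|>(L+2)g$. In the Fourier coefficient $\widehat\Psi(j)=\frac1{2\pi i}\oint\Psi(x)x^{-j-1}dx$, push each arc to $\infty$ if $j>0$, and to $0$ if $j<0$. What remains is $2g$ integrals along rays. Therefore
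$$|\widehat\Psi(j)|\le\frac{gA}\pi\int_0^\infty(gy)^Le^{-(|j|-(L+2)g)y}\,dy=\frac{gA}{\pi}\cdot\frac{g^LL!}{(|j|-(L+2)g)^{L+1}} .$$
The sum of these bounds over $|j|>(L+2)g+J$ is at most $gA(gL/J)^L$. We take for $T$ the truncated Fourier series.
\qed

\section{From units to rational functions and back}

\begin{theo}\label{sat}
Let $\Sigma$ be a nonempty finite set of primes. There is an effective constant $c(\Sigma)$ with the following property. Let $m=gN$, where $g\geq3$ is divisible by every prime of $\Sigma$, and $N=\prod_{p\in\Sigma}N_p$ with $N_p$ a power of $p$ such that
$$N_p\geq c(\Sigma)\,(g\log g)^{k_p}.$$
Let $H$ be the group of those $a\in(\Z/m)^\times$ which, for each $p\in\Sigma$, are congruent modulo $N_p$ to an element of $W_p$. Let $\ell$ be any prime and let $b_a\in\Z$. If
$$\prod_{a\in H/\pm1}|1-\zeta_m^a|^{2b_a}=v^\ell$$
for a totally positive $v\in\Q(\bmu_m)^+$, then $\ell$ divides every $b_a$.
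\end{theo}

The proof occupies this section. Put $\zeta=\zeta_m$ and $E=\Q(\bmu_g)$. The minimal polynomial of $\zeta$ over $E$ is $X^N-\zeta^N$, and
$$\Z[\zeta]=\bigoplus_{0\le j<N}\OO_E\,\zeta^j .$$

We view $\prod_{p\in\Sigma}\Z_p$ as an additive subgroup of $\widehat\Z$, the other components being $0$. Let $M$ be the additive group generated by $W=\prod_{p\in\Sigma}W_p$. It lies in $\bigoplus_p\Z[W_p]$, so it is free of finite rank. Let $W_+$ be a set of representatives of $W/\pm1$, and put $w=\#W_+$. The elements of $W_+$ are primitive in $M$ and pairwise non-proportional.

The group ring $E[M]$, with basis $(x^r)_{r\in M}$, is factorial. The elements $1-zx^\eta$, for $z\in\bmu_g$ and $\eta\in W_+$, are pairwise non-associate primes of it. The substitution $x^r\mapsto\zeta^r$ defines $P(\zeta)$ for $P\in E[M]$. We say that $P$ has \emph{degree $\le d$} if all its exponents have the form $\sum_{\eta\in W_+}j_\eta\eta$ with integers $|j_\eta|\le d$.

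Let $L$ be the least integer with $2^L>wg(2A)^w$, where $A=100g^4$, and put
\begin{equation}\label{defD}
D=\big((2^w+1)L+2\big)g .
\end{equation}
Then $D=O_\Sigma(g\log g)$. If $c(\Sigma)$ is large enough, we therefore have
\begin{equation}\label{large}
N_p>(8wD)^{k_p}\qquad\text{for all }p\in\Sigma .
\end{equation}

\begin{lem}\label{zero}
If $P\in E[M]$ has degree $\le4D$ and $P(\zeta)=0$, then $P=0$.
\end{lem}

\dem Let $r=(r_p)$ be the difference of two exponents of $P$, and suppose that $r\equiv0\bmod N$. The norm of $r_p\in\Z[W_p]$ is divisible by $N_p$, and is at most $(8wD)^{k_p}$ in absolute value. By \eqref{large} we get $r=0$. So the exponents of $P$ are distinct modulo $N$, and the corresponding powers of $\zeta$ are linearly independent over $E$.
\qed

The second key lemma writes a totally positive root as the value of a rational function. The degree of this function does not depend on the order of the root.

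\begin{lem}\label{rat}
Let $\alpha_{z,\eta}\in[0,1]\cap\frac1\ell\Z$ for $z\in\bmu_g$, $\eta\in W_+$. Suppose that $v\in\Q(\bmu_m)^+$ is totally positive and that $v^\ell=\prod|1-z\zeta^\eta|^{2\ell\alpha_{z,\eta}}$. Then there are $P,Q\in\OO_E[M]$ of degree $\le D$ with $Q(\zeta)\neq0$ and $v=P(\zeta)/Q(\zeta)$.
\end{lem}

\dem For each $\eta$ apply lemmas \ref{aux} and \ref{smooth} to $(\alpha_{z,\eta})_z$, with $J=2^wgL$. We get $Q_\eta$, $\Psi^\iota_\eta$ and $T_\eta^\iota$. The exponents of $T^\iota_\eta$ are at most $D$ in absolute value, and on the circle
$$|\Psi_\eta^\iota-T_\eta^\iota|\le gA2^{-wL},\qquad |\Psi_\eta^\iota|\le 2^LA,\qquad |T_\eta^\iota|\le2^{L+1}A .$$
Put $Q=\prod_\eta Q_\eta(x^\eta)(1-x^{g\eta})^L$. It is nonzero of degree $\le D$, so $Q(\zeta)\neq0$ by lemma \ref{zero}. Since $v$ is an algebraic integer, we can write
$$y:=v\,Q(\zeta)=\sum_{0\le j<N}y_j\zeta^j\qquad\text{with }y_j\in\OO_E .$$

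Let $\sigma$ be an embedding of $\Q(\bmu_m)$ which extends $\iota$. \emph{Because $\sigma(v)$ is positive}, we have $\sigma(y)=\prod_\eta\Psi^\iota_\eta(\sigma\zeta^\eta)$. By the choice of $L$,
$$\Big|\sigma(y)-\prod_\eta T_\eta^\iota(\sigma\zeta^\eta)\Big|\le w\cdot gA2^{-wL}\cdot(2^{L+1}A)^{w-1}<1 .$$
The sum $\sum_{\sigma\mid\iota}\sigma(\zeta^i)$ vanishes unless $N\mid i$. In particular
$$\iota(y_j)=\frac1N\sum_{\sigma\mid\iota}\sigma(y)\,\sigma(\zeta)^{-j}.$$
Suppose that $j$ is not congruent modulo $N$ to any $\sum j_\eta\eta$ with $|j_\eta|\le D$. Then the product of the $T^\iota_\eta$ contributes $0$ to this average, so $|\iota(y_j)|<1$. This holds for every $\iota$, and $y_j$ is integral, so $y_j=0$.

For each remaining $j$ we have $\zeta^j\in\bmu_g\,\zeta^r$ for some $r=\sum j_\eta\eta$ with $|j_\eta|\le D$. Hence $y=P(\zeta)$ with $P$ of degree $\le D$.
\qed

\noindent{\sl Proof of theorem \ref{sat}.} Each class in $H/\pm1$ has a representative $a$ with $\zeta^a=z\zeta^\eta$, where $z\in\bmu_g$ and $\eta\in W_+$. Distinct classes give distinct pairs $(z,\eta)$. So the hypothesis reads $v^\ell=\prod|1-z\zeta^\eta|^{2b_{z,\eta}}$, where the $b_{z,\eta}$ are the $b_a$ completed by zeros. Put
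$$\gamma_{z,\eta}=(1-zx^\eta)(1-z^{-1}x^{-\eta}),$$
so that $\gamma_{z,\eta}(\zeta)=|1-z\zeta^\eta|^2\neq0$.

For $t\in\Z$ let $\alpha^{(t)}_{z,\eta}$ be the fractional part of $tb_{z,\eta}/\ell$, and put
$$v_t=v^t\prod\gamma_{z,\eta}(\zeta)^{-\lfloor tb_{z,\eta}/\ell\rfloor}.$$
This number is totally positive and satisfies the hypothesis of lemma \ref{rat} with the exponents $\alpha^{(t)}$. It depends only on $t$ modulo $\ell$. For $t\in\Z/\ell$ write $v_t=P_t(\zeta)/Q_t(\zeta)$ as in that lemma, and put $R_t=P_t/Q_t$.

We have $v_tv_1=v_{t+1}c_t(\zeta)$, where $c_t$ is the product of the $\gamma_{z,\eta}$ with the exponents $\alpha^{(t)}_{z,\eta}+\alpha^{(1)}_{z,\eta}-\alpha^{(t+1)}_{z,\eta}\in\{0,1\}$. Thus $c_t$ has degree $\le g$. The element $P_tP_1Q_{t+1}-c_tP_{t+1}Q_tQ_1$ has degree $\le4D$ and vanishes at $\zeta$. Lemma \ref{zero} gives $R_tR_1=R_{t+1}c_t$. Multiplying these identities over $t\in\Z/\ell$, we obtain
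\begin{equation}\label{power}
R_1^{\,\ell}=\prod_{z,\eta}\gamma_{z,\eta}^{\ \ell\alpha^{(1)}_{z,\eta}} .
\end{equation}
The valuation at the prime $1-zx^\eta$ shows that $2\alpha^{(1)}_{z,\eta}\in\Z$. If $\ell$ is odd, this forces $\alpha^{(1)}_{z,\eta}=0$, as required. So far we have used only \eqref{large}.

Now let $\ell=2$, and suppose that some $\alpha^{(1)}_{z,\eta}$ equals $1/2$. By \eqref{power}, $R_1$ lies in $E[M]$. Fix $\iota$ and write $\iota(z)=e^{2\pi i\phi_z}$ with $\phi_z\in\frac1g\Z$. View $R_1^\iota$ as an analytic function of $\vartheta\in\Hom(M,\R)$, through $x^r=e^{2\pi i\vartheta(r)}$. Then \eqref{power} gives
$$R_1^\iota(\vartheta)=\pm\prod_{\alpha^{(1)}_{z,\eta}=1/2}2\sin\pi(\vartheta(\eta)+\phi_z),$$
with a constant sign. The hyperplanes $\vartheta(\eta)\in\frac1g\Z$ cut $\Hom(M,\R)$ into open cells. The factors above have simple zeros along distinct hyperplanes of this family, so $R_1^\iota$ is negative on some cell. Fix a euclidean norm on $M\otimes\R$. After dilation by $g$, the cells are independent of $g$ and finite in number up to translation. So each cell contains a ball of radius $\gg_\Sigma1/g$.

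The $\vartheta$ which lift the characters $r\mapsto\sigma(\zeta^r)$, for $\sigma\mid\iota$, form a coset of the lattice dual to $M\cap N\widehat\Z$. By the norm argument of lemma \ref{zero}, the nonzero vectors of $M\cap N\widehat\Z$ have length $\gg_\Sigma\min_pN_p^{1/k_p}$. The transference theorem \cite[XI.3]{Ca} bounds, in terms of the dimension, the product of the minimum of a lattice and the covering radius of its dual. Hence our coset meets every cell if $c(\Sigma)$ is large enough. But on this coset $R_1^\iota$ takes the values $\sigma(v_1)>0$. This is a contradiction.
\qed

\section{Unit classes away from $p$}

We need three elementary facts about a real abelian field $F$.
\begin{itemize}
\item[(a)] $C_F\subset\pm U_F^+$, because the norms which generate the circular numbers are totally positive.
\item[(b)] If $F'\subset F$, then $C_{F'}\subset C_F$ and $N_{F/F'}C_F\subset C_{F'}$. So if $\ell\nmid[F:F']$, then $B_{F'}\{\ell\}$ is the group of $\Gal(F/F')$-invariants of $B_F\{\ell\}$, and the kernel of the norm is a complement to it.
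\item[(c)] Let $F\subset\Q(\bmu_m)$ with $m\geq3$, and put $\varepsilon=N_{\Q(\bmu_m)/F}(1-\zeta_m)$. Then $\varepsilon^{\sigma-1}\in C_F\cap U_F^2$ for all $\sigma\in\Gal(F/\Q)$. Indeed, let $\sigma$ be induced by $\zeta_m\mapsto\zeta_m^b$ with $b$ odd. Then $\varepsilon^{\sigma-1}$ is the square of the norm, from $\Q(\bmu_m)^+$ to $F$, of the real unit $\zeta_m^{(1-b)/2}(1-\zeta_m^b)/(1-\zeta_m)$.
\end{itemize}

Let $G=\Gal(F/\Q)$. The local factors of $\Z_\ell[G]$ correspond to the Frobenius orbits of characters $\theta\colon G\to\overline\F_\ell^\times$. We write $e_\theta$ for the idempotents. When $F\subset\Q(\bmu_m)$, we also view $\theta$ as a character of $(\Z/m)^\times$. The prime $\ell$ is allowed to divide $\#G$.

\begin{prop}\label{block}
Let $S$ be a finite set of primes. There is an effective constant $c_1(S)$ with the following property. Let $m=\prod_{p\in S}p^{n_p}$, and let $F\subset\Q(\bmu_m)$ be real. Let $\Sigma\subset S$ be nonempty, let $\ell\notin\Sigma$ be a prime, and put
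$$g_0=\prod_{p\in\Sigma}p^{s_p(\ell)}\prod_{p\in S\setminus\Sigma}p^{n_p}.$$
Let $\theta\colon G\to\overline\F_\ell^\times$ be a character. Assume that for every $p\in\Sigma$:
\begin{enumerate}
\item $p^{n_p-s_p(\ell)}\geq c_1(S)(g_0\log g_0)^{k_p}$;
\item $\theta$ is nontrivial on the classes $a\equiv1\bmod m/p$.
\end{enumerate}
Then $e_\theta U_F^+\{\ell\}$ is free over $e_\theta\Z_\ell[G]$ with basis $e_\theta\varepsilon$, and $e_\theta B_F\{\ell\}\cong e_\theta\Z_\ell[G]/2$. In particular $e_\theta B_F\{\ell\}=0$ if $\ell$ is odd.
\end{prop}

\dem Let $\F_0$ be the splitting field of $X^u-1$ over $\F_\ell$, where $u=4\prod_{q\in S}q(q-1)$. Its degree divides $\varphi(u)$. So there is an integer $c_0=c_0(S)\geq0$ such that
$$t_p:=s_p(\ell)+c_0\geq v_p(\#\F_0^\times)\qquad(p\in\Sigma).$$
Put $N_p=p^{n_p-t_p}$ and $g=m/\prod N_p$. Then $g/g_0$ is bounded in terms of $S$. If $c_1(S)$ is large enough, theorem \ref{sat} applies, and $n_p\geq3$ for $p\in\Sigma$. Let $H$ be the group defined in that theorem.

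We first construct an $\F_\ell$-linear form $\mathrm{tr}$ on $\overline\F_\ell$ such that $\mathrm{tr}(1)=1$ and $\mathrm{tr}\circ\theta$ vanishes outside $H$. Let $\xi$ generate the image of $\theta$, and let $d$ be its order modulo $\F_0^\times$. Every prime factor of the order of $\xi$ divides $\#\F_0^\times$, and so does $4$ if $\ell$ is odd. Hence $1,\xi,\dots,\xi^{d-1}$ is a basis of $\F_0(\xi)$ over $\F_0$. So there is a form with $\mathrm{tr}(1)=1$ which kills every value of $\theta$ outside $\F_0$.

Suppose that $\theta(a)\in\F_0$, and let $p\in\Sigma$. The Sylow $p$-subgroup of $(\Z/m)^\times$ is the product of the cyclic group $(1+2p\Z_p)/(1+p^{n_p}\Z_p)$ and a group killed by $u$. So the component $\langle a\rangle$ of $a$ in the cyclic factor also satisfies $\theta(\langle a\rangle)\in\F_0$. By assumption 2, $\theta$ is faithful on that factor. Therefore $\langle a\rangle$ has order dividing $p^{t_p}$, and $\langle a\rangle\equiv1\bmod N_p$. This proves that $a\in H$.

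As $\theta\neq1$, the idempotent $e_\theta$ lies in the augmentation ideal. By (c) there is a map
$$e_\theta\Z_\ell[G]\longrightarrow e_\theta U_F^+\{\ell\},\qquad\beta\longmapsto\varepsilon^\beta .$$
By Dirichlet's theorem, both sides are free $\Z_\ell$-modules of the same rank. To prove that the map is bijective, it is enough to show that its kernel $I$ modulo $\ell$ is zero.

If $I\ne0$, then $I\otimes\overline\F_\ell$ contains an eigenvector for $G$. After conjugating by Frobenius and scaling, this eigenvector is $\sum_\sigma\theta(\sigma)^{-1}\sigma$. Applying $\mathrm{tr}$ to the coefficients, we find that $\sum_\sigma\mathrm{tr}(\theta(\sigma)^{-1})\sigma\in I$. Let $b_a\in\{0,\dots,\ell-1\}$ lift $\mathrm{tr}(\theta(a)^{-1})$. Then
$$\prod_{a\in(\Z/m)^\times/\pm1}|1-\zeta_m^a|^{2b_a}$$
is the $\ell$-th power of a totally positive element of $F$. But $b_a=0$ outside $H$, and $b_1=1$. This contradicts theorem \ref{sat}.

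By (a) and (c), both $e_\theta C_F\{\ell\}$ and $e_\theta U_F^2\{\ell\}$ lie between the image of our map and $e_\theta U_F^+\{\ell\}$. So these four modules coincide. Since $e_\theta U_F\{\ell\}$ is torsion free, the assertion about $B_F$ follows.
\qed

We return to $K_\infty/K$. There are integers $f$ and $n_1$, with $p\nmid f$, such that the following holds for all large $n$. The conductor of $K_n$ is $m_n=fp^{n+n_1}$, we have $K_n=K_\infty\cap\Q(\bmu_{m_n})$, and $\Gal(K_\infty/K_n)$ is the image of $1+p^{n+n_1}\Z_p$.

\begin{theo}\label{away}
There is an effective constant $c$, depending only on $K$ and $p$, with the following property. If $\ell\neq p$ is a prime and
$$n\geq(k_p+1)\,s_p(\ell)+k_p\log_ps_p(\ell)+c,$$
then
$$B_n\{\ell\}\cong B_{n-1}\{\ell\}\oplus(\Z_\ell/2)^{[K_n:\Q]-[K_{n-1}:\Q]} .$$
For odd $\ell$, the norm and the extension map between $B_n\{\ell\}$ and $B_{n-1}\{\ell\}$ are then isomorphisms.
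\end{theo}

\dem By (b), $B_n\{\ell\}$ is the direct sum of $B_{n-1}\{\ell\}$ and of the components $e_\theta B_n\{\ell\}$ for which $\theta$ is nontrivial on $\Gal(K_n/K_{n-1})$. Apply proposition \ref{block} to these $\theta$, with $m=m_n$, $\Sigma=\{p\}$ and $S$ the set of primes dividing $fp$. Here $g_0=fp^s$ with $s=s_p(\ell)$. Assumption 1 holds as soon as $p^{n-s}$ exceeds a constant times $(sp^s)^{k_p}$, which is our hypothesis.
\qed

\section{Unit classes at $p$}

The two lemmas of this section can also be reached through the class group. We give direct proofs, valid for every $p$. The second is one more consequence of theorem \ref{sat}.

Let $\Lambda=\Z_p[[\Gal(K_\infty/K)]]$, with its usual elements $\omega_n$ and $\nu_{n,e}=\omega_n/\omega_e$. A bar denotes the tensor product with $\Z_p$, written additively. The subscript $\infty$ denotes the inverse limit under the norms. Let $U_n'$ be the group of $p$-units of $K_n$.

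\begin{lem}\label{atp}
The $\Lambda$-module $\Ub_\infty/\Cb_\infty$ is torsion. If $\lambda$ and $\mu$ are its invariants, then $v_p(\#B_n)-\lambda n-\mu p^n$ is constant for large $n$.
\end{lem}

\dem We use only layers above which $K_\infty$ is totally ramified at $p$. In a norm-coherent sequence of $p$-units the valuations are then constant. So if one term is a unit, all terms are.

Let $\mathcal H^i$ be the Iwasawa cohomology of $\Z_p(1)$ along the tower, with ramification restricted to $p$ and $\infty$. These $\Lambda$-modules are finitely generated, and $\mathcal H^1=\Ub'_\infty$. Multiplication by $\omega_n$ on $\Lambda$ gives the standard exact sequence
\begin{equation}\label{iw}
\Ub'_\infty\xrightarrow{\ \omega_n\ }\Ub'_\infty\longrightarrow\Ub'_n\xrightarrow{\ \partial\ }\mathcal H^2 .
\end{equation}
The maps $\partial$ are compatible with the inclusions $\Ub'_n\subset\Ub'_{n+1}$. As $\mathcal H^2$ is noetherian, the increasing sequences $\partial\Ub'_n$, $\partial\Ub_n$ and $\partial\Cb_n$ are stationary. Let $V_n$ be the preimage of $\Cb_n$ in $\Ub_\infty$. The kernel of $\partial$ on $\Ub_n$ is the image of $\Ub_\infty$, so
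\begin{equation}\label{index}
[\Ub_n:\Cb_n]=[\partial\Ub_n:\partial\Cb_n]\,[\Ub_\infty:V_n].
\end{equation}

Let $\widetilde C_n$ be the image of $\Cb_\infty$ in $\Cb_n$. We claim that $\Cb_n=\widetilde C_n+\Cb_e$ for some $e$ and all $n\geq e$; for odd $p$ this fact is also used in \cite{B}. Let $D_n$ be the group of circular numbers built from the divisors of $m_n$. For each $d\mid f$, the generators of level $dp^{j+n_1}$, with $j$ large, form a norm-coherent sequence of $p$-units. Let $\widetilde D_n\subset\overline D_n$ be the Galois submodule generated by the $n$-th terms of these sequences. The other generators of $D_n$ lie in a fixed layer. So the maps $\overline D_n/\widetilde D_n\to\overline D_{n+1}/\widetilde D_{n+1}$ are surjective for large $n$, hence eventually bijective. The images of the $\Cb_n$ in the resulting finitely generated $\Z_p$-module increase, so they are stationary. Finally $\widetilde D_n\cap\Cb_n\subset\widetilde C_n$, by the first paragraph. This proves the claim.

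Let $x\in V_n$ with $n\geq e$. Write $x_n=c_n+c'$ with $c\in\Cb_\infty$ and $c'\in\Cb_e$. Then $\partial c'=0$, so $c'=y_e$ for some $y\in V_e$. By \eqref{iw},
$$x-c-\nu_{n,e}y\in\omega_n\Ub'_\infty=\nu_{n,e}\,\omega_e\Ub'_\infty\subset\nu_{n,e}V_e .$$
Hence $V_n=\Cb_\infty+\nu_{n,e}V_e$. With $X=\Ub_\infty/\Cb_\infty$ and $Y=V_e/\Cb_\infty$, we get $\Ub_\infty/V_n=X/\nu_{n,e}Y$. These quotients are finite by \eqref{index}. Iwasawa's computation \cite[\S13.3]{W2} then shows that $X$ is torsion, and that their orders are $p^{\lambda n+\mu p^n}$ times a constant for large $n$.
\qed

\begin{lem}\label{mu}
We have $\mu=0$ if $p$ is odd, and $\mu=[K:\Q]$ if $p=2$.
\end{lem}

\dem By \eqref{iw} and Dirichlet's theorem, $\Ub'_\infty/\omega_n$ has $\Z_p$-rank $[K:\Q]p^n+O(1)$. So $\Ub_\infty$ and $\Ub{}^+_\infty$ have $\Lambda$-rank $[K:\Q]$. Neither has $p$-torsion.

Write $\mathcal G=\Gal(K_\infty/\Q)=\Delta\times\Gamma'$, where $\Delta$ is finite and $\Gamma'$ is the image of $1+2p\Z_p$. Let $\gamma$ generate $\Gamma'$ and put $T=\gamma-1$. Let $\varepsilon_n$ be the number $\varepsilon$ of (c) for $K_n$ and $m_n$, with compatible roots of unity. Consider
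$$\psi\colon\Z_p[[\mathcal G]]\longrightarrow\Ub{}^+_\infty,\qquad1\longmapsto(\varepsilon_n^{\gamma-1})_n .$$

Suppose that $\psi$ is not injective modulo $p$. Each local factor of $\F_p[\Delta]$ has a simple socle. So every nonzero ideal of $\F_p[\Delta][[T]]$ contains $\beta T^i$ for some nonzero $\beta\in\F_p[\Delta]$ and all large $i$. Take $n$ large, and choose $j$ so that $\tau=\gamma^{p^j}$ has order $p$ on $K_n$. We have $\tau-1\equiv T^{p^j}\bmod p$. Hence, after lifting $\beta$ to $\Z[\Delta]$, the unit $\varepsilon_n^{\beta(\tau-1)}$ is a $p$-th power in $U_n^+$.

Now $\beta(\tau-1)$ is nonzero in $\F_p[\Gal(K_n/\Q)]$ and is supported on $\Delta\langle\tau\rangle$. The classes $a\bmod m_n$ above this subgroup are congruent to elements of $W_p$ modulo $p^{n+n_1-1}$. This contradicts theorem \ref{sat} with $\Sigma=\{p\}$, $\ell=p$ and $g=fp^2$.

So $\psi$ is injective modulo $p$. It follows that $\psi$ is injective and that its cokernel has no $p$-torsion. This cokernel is $\Lambda$-torsion, by comparison of ranks, so its $\mu$-invariant is zero. By (a) and (c), both $\Cb_\infty$ and $2\Ub_\infty$ lie between the image of $\psi$ and $\Ub{}^+_\infty$. Therefore $\mu$ is the $\mu$-invariant of $\Ub_\infty/2\Ub_\infty$, which has the stated value.
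\qed

We can now put all the primes together.

\begin{theo}\label{main}
Let $K$ be a real abelian field, let $p$ be any prime, and put $k=\varphi(p-1)$. Let $\lambda$ be the $\lambda$-invariant of $\Ub_\infty/\Cb_\infty$. Let $q_j$ be the order of the prime-to-$2p$ part of the kernel of the norm $B_j\to B_{j-1}$. There are constants $n_0$, $c$ and $\nu\in\Q_{>0}$, depending only on $K$ and $p$, such that the following hold.
\begin{enumerate}
\item For all $n\geq n_0$,
$$[U_n:C_n]=\nu\cdot2^{[K_n:\Q]}\cdot p^{\lambda n}\prod_{n_0<j\le n}q_j .$$
\item Every prime factor $\ell$ of $q_n$ satisfies $n<(k+1)s_p(\ell)+k\log_ps_p(\ell)+c$. In particular
$$s_p(\ell)>\frac{n-k\log_pn-c}{k+1}.$$
\end{enumerate}
\end{theo}

\dem We compute $\#B_n/\#B_{n-1}$ prime by prime, for large $n$. Its prime-to-$2p$ part is $q_n$, by (b). Its $p$-part is given by lemmas \ref{atp} and \ref{mu}. If $p$ is odd, its $2$-part is given by theorem \ref{away} with $\ell=2$. In all cases the quotient equals $2^{[K_n:\Q]-[K_{n-1}:\Q]}p^\lambda q_n$. This proves 1.

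The first inequality in 2 is theorem \ref{away}, where we may take $c\geq0$. The second follows from it when $s_p(\ell)\le n$, and is obvious otherwise.
\qed

\begin{itemize}
\item[] {\it Remark.} The constant $c$ is effective. The layer $n_0$ is not, because lemma \ref{atp} rests on noetherian arguments.
\end{itemize}

\section{Three applications of uniform stabilization}\label{applications}

We pass to ideal classes through Sinnott's formula \cite{S1}: for $F=\Q(\bmu_m)^+$, the index $[U_F:C_F]$ is the class number of $F$ times a power of $2$.

\begin{lem}\label{classes}
Let $m'\mid m$ have the same prime factors, and let $\ell\nmid m/m'$ be an odd prime. Suppose that the unit class groups of $\Q(\bmu_m)^+$ and $\Q(\bmu_{m'})^+$ have $\ell$-parts of the same order. Then for every real $F\subset\Q(\bmu_m)$, the $\ell$-class groups of $F$ and $F\cap\Q(\bmu_{m'})$ are isomorphic.
\end{lem}

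\dem The group $P=\Gal(\Q(\bmu_m)/\Q(\bmu_{m'}))$ has order prime to $\ell$. By Sinnott's formula, it acts trivially on the $\ell$-class group of $\Q(\bmu_m)^+$. So it acts trivially on the image of the norm in the $\ell$-class group of $F$. By class field theory the cokernel of this norm is a quotient of $\Gal(\Q(\bmu_m)^+/F)$, on which the action is trivial too. Hence the $\ell$-class group of $F$ equals its group of $P$-invariants, which is the $\ell$-class group of $F\cap\Q(\bmu_{m'})$.
\qed

The first application is a uniform version of Washington's theorem. Let $h_n$ be the class number of $K_n$.

\begin{theo}\label{wash}\
\begin{enumerate}
\item There is a constant $c=c(K,p)$ with the following property. If $\ell\neq p$ is an odd prime with $v_\ell(h_n)\neq v_\ell(h_{n-1})$, and $s=s_p(\ell)$, then $n<(k_p+1)s+k_p\log_ps+c$.
\item For $K=\Q$ and $p=2$, such a prime satisfies $n<2s+\log_2s+9$.
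\end{enumerate}
\end{theo}

\dem For 1, apply theorem \ref{away} to the tower of the fields $\Q(\bmu_{m_n})^+$, and then apply lemma \ref{classes} with $F=K_n$.

For 2, we follow the constants in the proof of proposition \ref{block}, with $m=2^{n+2}$ and $S=\Sigma=\{2\}$. Here $\F_0\subset\F_{\ell^2}$, so we may take $t_2=s+1$. Then $g=2^{s+1}$ and $N=2^{n+1-s}$. Since $\ell$ is odd, theorem \ref{sat} needs only \eqref{large}. We have $w=1$ and $L=5s+13$, so that \eqref{defD} gives $D=(15s+41)g$. If $n\geq2s+\log_2s+9$, then $N\geq512sg>8D$, and \eqref{large} holds.
\qed

The second application counts the primes which occur anywhere in the tower.

\begin{theo}
Let $\mathcal L$ be the set of primes $\ell\ne p$ which divide $h_n$ for some $n$. With constants depending only on $K$ and $p$, we have:
\begin{enumerate}
\item $\displaystyle\sum_{\ell\in\mathcal L,\ s_p(\ell)\le s}\log\ell\ll s^2p^s$ for $s\geq1$;
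\item $\#\{\ell\in\mathcal L:\ell\le x\}\ll\sqrt x$.
\end{enumerate}
\end{theo}

\dem We may discard the divisors of $2h_0$. Let $\ell\in\mathcal L$ with $s_p(\ell)\le s$, and let $n$ be the first layer with $\ell\mid h_n$. Theorem \ref{wash} gives $n\ll s$. The cyclic group $\Gal(K_n/K)$ acts faithfully on every simple constituent of the $\ell$-class group of $K_n$. So $v_\ell(h_n)$ is at least the order of $\ell$ modulo $p^n$, which is at least $p^{n-s}$. On the other hand $\log h_n\ll\log|\mathrm{disc}\,K_n|\ll np^n$. The primes with a given $n$ therefore contribute $O(np^s)$ to the sum in 1. Summing over $n\ll s$ proves 1.

For 2, choose $s$ with $p^s\asymp\sqrt x/\log x$. By 1, the number of $\ell\in\mathcal L$ with $s_p(\ell)\le s$ is at most $x^{1/4}+O(s^2p^s/\log x)\ll\sqrt x$. The other primes lie in at most $p$ residue classes modulo $p^s$. By the Brun--Titchmarsh inequality, those up to $x$ number $O(x/(p^s\log x))=O(\sqrt x)$.
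\qed

The last application leaves the $\Z_p$-extension. It is a uniform version of Friedman's theorem for real fields and primes outside $S$.

\begin{theo}
Let $S$ be a nonempty finite set of primes. There is an effective constant $c=c(S)$ with the following property. For every odd prime $\ell\notin S$ there is an integer
$$m(\ell)\le\Big(\prod_{p\in S}p^{s_p(\ell)}\Big)^{c}$$
such that, for every real abelian field $F$ unramified outside $S$, the $\ell$-parts of $U_F/C_F$ and of the class group of $F$ are isomorphic to those of $F\cap\Q(\bmu_{m(\ell)})$.
\end{theo}

\dem Call a positive integer an $S$-number if its prime factors lie in $S$. Put $r=\#S$ and $y_0=\prod_{p\in S}p^{s_p(\ell)}\geq3$. Fix $\kappa=\kappa(S)$ such that $y^{\kappa-1}\geq c_1(S)(y\log y)^{k_p}$ for all $y\geq3$ and $p\in S$. Let $m(\ell)$ be the least common multiple of the $S$-numbers which are at most $Y=y_0^{(\kappa+1)^r}$. Then $y_0\mid m(\ell)$ and $m(\ell)\le Y^r$.

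Put $F'=F\cap\Q(\bmu_{m(\ell)})$. The degree $[F:F']$ is an $S$-number, so it is prime to $\ell$. By (b), we must show that $e_\theta B_F\{\ell\}=0$ whenever $\theta$ is nontrivial on $\Gal(F/F')$.

Let $m=\prod_{p\in S} p^{n_p}$ be the least multiple of $\prod_{p\in S}p$ modulo which $\theta$ is defined. It does not divide $m(\ell)$, so $m>Y$. The degree of $F$ over $F\cap\Q(\bmu_m)$ is prime to $\ell$. By (b) again, we may assume that $F\subset\Q(\bmu_m)$.

Arrange the numbers $p^{n_p}$ as $x_1\le\dots\le x_r$, and put $y_j=y_0x_1\cdots x_j$. If we had $x_{j+1}<y_j^\kappa$ for all $0\le j<r$, we would get $m\le y_r\le Y$. So $x_{j+1}\geq y_j^\kappa$ for some $j$. Let $\Sigma$ be the set of primes dividing $x_{j+1}\cdots x_r$. In the notation of proposition \ref{block} we have $g_0\le y_j$, and $p^{n_p-s_p(\ell)}\geq y_j^{\kappa-1}$ for $p\in\Sigma$. So assumption 1 holds. Assumption 2 holds by the minimality of $m$. Hence $e_\theta B_F\{\ell\}=0$.

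This proves the assertion for unit classes. Applied to real cyclotomic fields, together with lemma \ref{classes}, it gives the assertion for ideal classes.
\qed

\end{document}
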